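\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathptmx,amsmath,amssymb,mathtools}
\usepackage{fullpage,microtype,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ddc}{dd^c}
\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\Eloc}{\mathcal E_{\mathrm{loc}}}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pp}{\mathrm p}
\newcommand{\ind}{\mathbf 1}
\begin{document}
\title[A short proof of the weighted comparison principle]{A short proof of the weighted comparison principle for local plurisubharmonic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the weighted comparison principle of Do and Pham for local potentials in Cegrell's class on an arbitrary complex manifold. The only integration by parts is linear, and it follows from Cegrell's formula in a ball by a partition of unity. Higher powers of $v-u$ are obtained by applying it to $\max(u,v-t)$ and integrating in $t$, so no gradient or energy estimate is needed. The capacity form of the principle is reduced to a local inequality between two Monge-Amp\`ere measures. We also recover the domination and uniqueness theorems.
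\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}

A comparison principle converts an inequality between two plurisubharmonic (psh) functions near the boundary into an inequality between their Monge-Amp\`ere masses. Since the work of Bedford and Taylor \cite{BT76,BT82}, it has been the usual route to uniqueness and stability for the complex Monge-Amp\`ere equation.

Xing \cite{Xing96} strengthened the principle for bounded functions by adding a weight and a term that controls $(v-u)^n$. Nguyen and Pham \cite{NP09} improved the constant and passed to Cegrell's class $\mathcal E$ \cite{Cegrell04}. In that class the measures can charge pluripolar sets. These masses were compared by \AA hag, Cegrell, Czy\.z and Pham \cite{ACCP09} and, under a capacity condition, by Do and Pham \cite{DP26a}.

In \cite{DP26b}, Do and Pham extended the weighted inequality from hyperconvex domains to local potentials on any complex manifold. Their central step is an integration-by-parts formula for all powers of $v-u$. It is proved with truncations, plurifine cutoffs, a limiting energy measure and Cauchy--Schwarz estimates for the first-order terms. The capacity form of their theorem uses in addition the construction of potentials with prescribed polar mass \cite[Lemma 4.3]{ACCP09}, an envelope, and a capacity estimate from \cite{CKZ05}. Nguyen Quang Dieu and Nguyen Thi Minh Thao \cite[Lemma 2.1]{DT26} have a short proof of domination for locally bounded, locally maximal functions, but it does not give the weighted inequality.

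We reprove the theorem of \cite{DP26b}, with the same hypotheses and conclusions, from the four standard local facts listed in Section~\ref{sec:prelim}. There are three simplifications.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item We localize the bounded weight instead of the singular potentials. A test function times the weight is a difference of two functions of Cegrell's class $\mathcal E_0$, so Cegrell's formula in a ball can be summed over a partition of unity (Lemma~\ref{lem:ibp}).
\item We never differentiate a power of $v-u$. The higher powers are superpositions of the functions $(v-u-t)_+=\max(u,v-t)-u$, to which the linear formula applies (Proposition~\ref{prop:compact}).
\item The mass on the poles is handled by weak limits of positive measures. The general inequality then needs no comparison of polar masses, and the capacity form needs only the local Lemma~\ref{lem:poles}.
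\end{enumerate}

Several ingredients are borrowed. The order in which the weights are removed, the telescoping sum, and the use of $\max(u,v-\epsilon)$ with lower semicontinuity of the weight come from \cite[Lemmas 3.2--3.3]{NP09}. The decomposition in (1) extends Cegrell's decomposition of test functions \cite[Lemma 3.1]{Cegrell04} by the usual polarization of squares. Integrating an inequality over sublevel sets is a familiar device, used for instance in \cite{GZ07}. Lemma~\ref{lem:poles} is \cite[Lemma 3.4]{DP26a}, and our auxiliary function is adapted from \cite[Lemma 3.2]{DP26a}. The difference is that we compare measures rather than total masses, which removes the localization argument.

We now recall the setting of \cite{DP26b}. Throughout, $X$ is a complex manifold of dimension $n$ with a countable atlas, $dV$ is a smooth positive volume form, and pluripolar means locally pluripolar. On a bounded hyperconvex domain $\Omega$, let $\mathcal E_0(\Omega)$ be the set of bounded psh functions that tend to zero at the boundary and have finite Monge-Amp\`ere mass. Decreasing limits of such functions with bounded masses form $\mathcal F(\Omega)$. A nonpositive psh function is in $\mathcal E(\Omega)$ if it agrees near each point with a member of $\mathcal F(\Omega)$. We write $\Eloc$ for the psh functions that belong to $\mathcal E$ locally, up to an additive constant.

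Fix an open cover $(\Omega_j)$ of $X$ and real pluriharmonic functions $h_{jl}$ on the overlaps. Let $\mathcal P$ be the set of families $u=(u_j)$ with
\[
u_j\in\Eloc(\Omega_j),\qquad u_j=u_l+h_{jl}\quad\text{on }\Omega_j\cap\Omega_l.
\]
This set is stable under maxima and under addition of constants. For $u,v\in\mathcal P$, the current $\ddc u$ and sets such as $\{u<v\}$ and $\{u=-\infty\}$ are globally defined. So is the function $v-u$ away from the poles, and it will only be integrated against measures that do not charge the poles.

\begin{definition}\label{def:barrier}
A pair $(u,v)$ of elements of $\mathcal P$ is \emph{admissible} if there are nonpositive $h_j^k\in\PSH(\Omega_j)$ and compact sets $C_k\subset X$, $k\ge1$, such that
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item for each $j$, the sequence $h_j^k$ increases to $0$ almost everywhere;
\item $u_j\ge v_j+h_j^k$ on $\Omega_j\setminus C_k$ for all $j,k$;
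\item for each $k$, the functions $g_j^k=\max(u_j,v_j+h_j^k)$ satisfy $g_j^k=g_l^k+h_{jl}$ on the overlaps.
\end{enumerate}
\end{definition}

These are the conditions of \cite[Definition 1.1]{DP26b}. Given $u,v\in\mathcal P$, we put
\[
T=\ddc u,\quad S=\ddc v,\quad R=\ddc\max(u,v),\quad A=\{u<v\},\quad E=\{u=v=-\infty\}.
\]

The Bedford--Taylor capacity of a Borel set $G\subset\Omega$ is
\[
\Capa_\Omega(G)=\sup\Bigl\{\int_G(\ddc\phi)^n:\phi\in\PSH(\Omega),\ -1\le\phi\le0\Bigr\}.
\]
Following \cite{DP26a}, for $u,v\in\mathcal E(\Omega)$ we write $u\preceq_{\Capa}v$ when
\begin{equation}\label{eq:cap}
\liminf_{t\to\infty}t^n\Capa_\Omega\bigl(D\cap\{u<v-t\}\bigr)=0\qquad\text{for all }D\Subset\Omega.
\end{equation}
For $u,v\in\mathcal P$, this relation holds \emph{locally} if each point has a bounded hyperconvex coordinate neighborhood $\Omega\subset\Omega_j$ on which, for some constant $C$, the functions $u_j-C$ and $v_j-C$ lie in $\mathcal E(\Omega)$ and satisfy \eqref{eq:cap}.

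\begin{theorem}[{\cite[Theorem 1.2]{DP26b}}]\label{th:comparison}
Let $(u,v)$ be admissible. Let $\phi_1,\ldots,\phi_n\in\PSH(X)$ take values in $[-1,0]$, and set $\mu_\phi=\ddc\phi_1\wedge\cdots\wedge\ddc\phi_n$. Then, in $[0,+\infty]$,
\begin{equation}\label{eq:full}
\frac1{n!}\int_A(v-u)^n\mu_\phi+\int_A(-\phi_1)S^n+\int_E(-\phi_1)R^n\le\int_{A\cup E}(-\phi_1)T^n.
\end{equation}
If moreover $u\preceq_{\Capa}v$ locally, then
\begin{equation}\label{eq:clean}
\frac1{n!}\int_A(v-u)^n\mu_\phi+\int_A(-\phi_1)S^n\le\int_A(-\phi_1)T^n.
\end{equation}
\end{theorem}

The same tools give the two companion theorems of \cite{DP26b}. They assume that some $\rho\in\PSH(X)\cap\Eloc(X)$ satisfies
\begin{equation}\label{eq:rho}
(\ddc\rho)^n\ge f\,dV,\qquad f\in L^1_{\mathrm{loc}}(X),\quad f>0\text{ almost everywhere}.
\end{equation}
We denote by $\mu_{\pp}$ the part of a measure $\mu$ that is carried by a pluripolar set.

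\begin{theorem}[{\cite[Theorem 1.3]{DP26b}}]\label{th:dom}
Assume \eqref{eq:rho}. If $(u,v)$ is admissible, $T^n\le S^n$ on $A$, and $(T^n)_{\pp}=(R^n)_{\pp}$, then $u\ge v$. The last hypothesis holds whenever $u\preceq_{\Capa}v$ locally.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.4]{DP26b}}]\label{th:unique}
Assume \eqref{eq:rho}. If $(u,v)$ and $(v,u)$ are admissible, $T^n=S^n$, and $(T^n)_{\pp}=(R^n)_{\pp}$, then $u=v$. The last hypothesis follows from the others if near each point either $u\preceq_{\Capa}v$ or $v\preceq_{\Capa}u$.
\end{theorem}

The application to maximal functions in $\mathbb C^2$ given in \cite{DP26b} depends on these results only through the case $T^n=0$ of domination, and we do not repeat it.

\section{Preliminaries}\label{sec:prelim}

A \emph{mixed product} is a wedge product $\Theta$ of $n-1$ closed positive $(1,1)$-currents with local potentials in $\Eloc$; for $n=1$ it is $\Theta=1$. Weak convergence of measures is tested on continuous functions with compact support. We use the following facts.

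\begin{enumerate}[label=(\alph*),leftmargin=*]
\item \emph{The operator} \cite[Section 4]{Cegrell04}, \cite{Blocki06}. The class $\Eloc$ is a convex cone, independent of coordinates. It contains the locally bounded psh functions and all psh majorants of its members. Suppose that $f\in\Eloc$ near the closure of a coordinate ball $B$ and that $C>\sup_Bf$. Then, near any given compact subset of $B$, the function $f-C$ equals a member of $\mathcal F(B)$.

For $f_1,\ldots,f_n\in\Eloc$, the product $\ddc f_1\wedge\cdots\wedge\ddc f_n$ is a positive Radon measure. It is symmetric, and additive and positively homogeneous in each factor. On an open set it depends only on the currents $\ddc f_l$ there. For locally bounded $f_l$ it is the Bedford--Taylor product, which does not charge pluripolar sets.

\item \emph{Monotone continuity} \cite{Cegrell04}, \cite[Theorem 1.1]{Cegrell12}. Let $f_k,f\in\Eloc$. If $f_k\downarrow f$, or if $f_k\uparrow f$ almost everywhere, then $(\ddc f_k)^n\to(\ddc f)^n$ weakly. In the second case $f_k\to f$ outside a pluripolar set \cite[Theorem 7.1]{BT82}.

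\item \emph{Locality} \cite[Theorem 4.1]{NP09}. For $f,g\in\Eloc$ and a mixed product $\Theta$,
\[
\ddc\max(f,g)\wedge\Theta=\ddc f\wedge\Theta\quad\text{on }\{f>g\}.
\]
Replacing one factor at a time gives $(\ddc\max(f,g))^n=(\ddc f)^n$ on $\{f>g\}$.

\item \emph{Integration by parts in a ball} \cite[Theorem 3.2 and Proposition 5.1]{Cegrell04}. If $p\in\mathcal E_0(B)$, and if $f$ and the potentials of the factors of $\Theta$ belong to $\mathcal F(B)$, then
\[
\int_Bf\,\ddc p\wedge\Theta=\int_Bp\,\ddc f\wedge\Theta>-\infty.
\]
\end{enumerate}

By (c), the measure $(\ddc f)^n$ agrees on $\{f>-t\}$ with the measure of the bounded function $\max(f,-t)$. Its polar part is therefore $\ind_{\{f=-\infty\}}(\ddc f)^n$. The next lemma is needed for \eqref{eq:clean} but not for \eqref{eq:full}.

\begin{lemma}\label{lem:poles}
Let $\Omega$ be bounded and hyperconvex. If $u,v\in\mathcal E(\Omega)$ and $u\preceq_{\Capa}v$, then
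\[
\ind_{\{u=-\infty\}}(\ddc u)^n\le(\ddc v)^n.
\]
\end{lemma}
\begin{proof}
Fix an open set $D\Subset\Omega$ and $0<\epsilon<1/3$. For $t>0$, put
\[
u_t=\max(u,-t),\qquad v_t=\max\bigl(v,(1-3\epsilon)u_t-\epsilon t\bigr),\qquad N_t=\{u<v-\epsilon t\}.
\]
By (c) and (b), as $t\to\infty$,
\[
\lambda_t:=\ind_{\{u\le-t\}}(\ddc u_t)^n=(\ddc u_t)^n-\ind_{\{u>-t\}}(\ddc u)^n\longrightarrow\ind_{\{u=-\infty\}}(\ddc u)^n.
\]
On $\{u\le-t\}\setminus N_t$ we have $v\le-(1-\epsilon)t$, while the second entry in $v_t$ equals the larger number $-(1-2\epsilon)t$. Hence (c) gives
\begin{equation}\label{eq:vt}
(\ddc v_t)^n\ge(1-3\epsilon)^n\bigl(\lambda_t-\ind_{N_t}\lambda_t\bigr).
\end{equation}
Since $-1\le u_t/t\le0$, we have $\lambda_t(D\cap N_t)\le t^n\Capa_\Omega(D\cap N_t)$. By \eqref{eq:cap}, this tends to zero along some sequence $t_m\to\infty$, which we thin out so that $\epsilon t_{m+1}\ge t_m$. The second entry in $v_t$ lies in $[-t,-\epsilon t]$, so $v_{t_m}\downarrow v$. Passing to the limit in \eqref{eq:vt} by (b), we get
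\[
(\ddc v)^n\ge(1-3\epsilon)^n\ind_{\{u=-\infty\}}(\ddc u)^n\quad\text{on }D.
\]
As $\epsilon$ and $D$ are arbitrary, the lemma follows.
\end{proof}

\section{Integration by parts and the compactly supported inequality}

Suppose that $g$ is locally a difference $p-q$ of bounded psh functions. By the additivity in (a), the signed measure $\ddc g\wedge\Theta:=\ddc p\wedge\Theta-\ddc q\wedge\Theta$ does not depend on the decomposition. It is linear in $g$ and vanishes outside $\supp g$.

\begin{lemma}\label{lem:ibp}
Let $\phi$ be a locally bounded psh function on $X$, let $\Theta$ be a mixed product, and let $u,w\in\mathcal P$. Then $u_j$ and $w_j$ are locally integrable for $\ddc\phi\wedge\Theta$, so this measure does not charge their poles. If $u=w$ outside a compact set $K$, then
\begin{equation}\label{eq:ibp}
\int_X(w-u)\,\ddc\phi\wedge\Theta=\int_K(-\phi)(\ddc u-\ddc w)\wedge\Theta.
\end{equation}
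\end{lemma}
\begin{proof}
Take a coordinate ball $B=\{|z|<1\}\Subset\Omega_j$ such that the factors of $\Theta$ have potentials near $\overline B$, and a real function $\chi\in C_c^\infty(B)$. We first write $\chi\phi$ as a difference of two members of $\mathcal E_0(B)$. Let $b$ be a multiple of $1+|z|^2$ so large that $b\pm\chi$ and $b\pm\chi+\phi$ are nonnegative and psh on $B$. Their squares are then psh, and so are the bounded functions
\[
p_0=\tfrac14\bigl[(b+\chi+\phi)^2+(b-\chi)^2\bigr],\qquad
q_0=\tfrac14\bigl[(b-\chi+\phi)^2+(b+\chi)^2\bigr].
\]
They satisfy $p_0-q_0=\chi\phi$. Choose $c>\sup_B\max(p_0,q_0)$, and then $M$ such that $M(|z|^2-1)\le-c$ on $\supp\chi$. The functions
\[
p=\max\bigl(p_0-c,M(|z|^2-1)\bigr),\qquad q=\max\bigl(q_0-c,M(|z|^2-1)\bigr)
\]
equal $M(|z|^2-1)$ near $\partial B$, so they belong to $\mathcal E_0(B)$. We still have $p-q=\chi\phi$, because $p=p_0-c$ and $q=q_0-c$ on $\supp\chi$, and $p_0=q_0$ elsewhere.

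Let $C>\sup_B\max(u_j,w_j)$, and let $f$ be either $u_j-C$ or $w_j-C$. By (a), we can replace $f$ and the normalized potentials of $\Theta$ by members of $\mathcal F(B)$ without changing them near $\supp\chi$. Apply (d) to $p$ and to $q$, and subtract. This shows that $f$ is integrable for $\ddc(\chi\phi)\wedge\Theta$ and that
\[
\int f\,\ddc(\chi\phi)\wedge\Theta=\int\chi\phi\,\ddc f\wedge\Theta.
\]
Only $\supp\chi$ contributes to either side, so this holds for the original functions. Taking $\chi=1$ near a given point proves the first assertion. Subtracting the identities for the two choices of $f$ gives
\begin{equation}\label{eq:local}
\int(w-u)\,\ddc(\chi\phi)\wedge\Theta=\int\chi\phi\,(\ddc w-\ddc u)\wedge\Theta.
\end{equation}
Now sum \eqref{eq:local} over finitely many such functions $\chi$ whose sum is one near $K$. Both $w-u$ and $(\ddc w-\ddc u)\wedge\Theta$ vanish outside $K$, so the result is \eqref{eq:ibp}.
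\end{proof}

\begin{proposition}\label{prop:compact}
Let $u\le w$ be elements of $\mathcal P$ that agree outside a compact set $K$, and put $T=\ddc u$, $W=\ddc w$. If $\phi_1,\ldots,\phi_n\in\PSH(X)$ take values in $[-1,0]$, then
\[
\frac1{n!}\int_X(w-u)^n\,\ddc\phi_1\wedge\cdots\wedge\ddc\phi_n\le\int_K(-\phi_1)(T^n-W^n).
\]
\end{proposition}
\begin{proof}
Set $\eta=w-u$ and
\[
\mu_m=\ddc\phi_1\wedge\cdots\wedge\ddc\phi_m\wedge T^{n-m},\qquad1\le m\le n.
\]
By Lemma~\ref{lem:ibp}, none of these measures charges $\{u=-\infty\}$. Fix $m$ with $2\le m\le n$, and let $\Theta=\ddc\phi_1\wedge\cdots\wedge\ddc\phi_{m-1}\wedge T^{n-m}$. Thus $\mu_m=\ddc\phi_m\wedge\Theta$ and $\mu_{m-1}=T\wedge\Theta$.

For $t>0$, the family $w_t=\max(u,w-t)\in\mathcal P$ equals $u$ outside $K$, and $w_t-u=(\eta-t)_+$. By (c), the measure $(T-\ddc w_t)\wedge\Theta$ vanishes on $\{u>w-t\}$. On the complement it is at most $\mu_{m-1}$. Since $0\le-\phi_m\le1$, formula \eqref{eq:ibp} gives
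\[
\int_X(\eta-t)_+\,d\mu_m=\int_K(-\phi_m)(T-\ddc w_t)\wedge\Theta\le\mu_{m-1}\bigl(\{\eta\ge t\}\bigr).
\]
Multiply by $t^{m-2}/(m-2)!$ and integrate over $t>0$. By Tonelli's theorem,
\[
\int_X\frac{\eta^m}{m!}\,d\mu_m\le\int_X\frac{\eta^{m-1}}{(m-1)!}\,d\mu_{m-1}.
\]
These inequalities for $m=n,\ldots,2$, followed by \eqref{eq:ibp} with $\Theta=T^l\wedge W^{n-1-l}$, yield
\[
\int_X\frac{\eta^n}{n!}\,d\mu_n\le\int_X\eta\,d\mu_1
\le\sum_{l=0}^{n-1}\int_X\eta\,\ddc\phi_1\wedge T^l\wedge W^{n-1-l}
=\int_K(-\phi_1)(T^n-W^n).\qedhere
\]
\end{proof}

\section{Proofs of comparison, domination and uniqueness}

Let $(u,v)$ be admissible. The functions $g_j^k$ are psh majorants of $u_j$, so $g^k=(g_j^k)\in\mathcal P$ by (a) and (iii). We have $u\le g^k\le\max(u,v)$, and $g^k=u$ outside $C_k$ by (ii).

\begin{proof}[Proof of Theorem~\ref{th:comparison}]
Put $w^k=\max(u,g^k-1/k)$ and $\nu_k=(\ddc w^k)^n$. Then $w^k=u$ outside $C_k$. By (i) and (b), $w^k$ increases to $\max(u,v)$ outside a pluripolar set, and $\nu_k\to R^n$ weakly.

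Take $Z=A\cup E$ to prove \eqref{eq:full}, and $Z=A$ to prove \eqref{eq:clean}. In both cases
\begin{equation}\label{eq:sigma}
\sigma_k:=\nu_k-\ind_{X\setminus Z}T^n\ge0.
\end{equation}
Indeed, outside $A\cup E$ we have $g^k=u>-\infty$, so $\nu_k=T^n$ there by (c). This settles the first case. In the second case, the inclusion $\{u<w^k-t\}\subset\{u<v-t\}$ shows that $u\preceq_{\Capa}w^k$ locally. Lemma~\ref{lem:poles} then gives $\nu_k\ge T^n$ on $E$ as well.

Apply Proposition~\ref{prop:compact} to $u\le w^k$. We have $T^n-\nu_k=\ind_ZT^n-\sigma_k$, and the positive measures $\ind_ZT^n$ and $\sigma_k$ are finite on $C_k$ and equal outside it. Hence, in $[0,+\infty]$,
\[
\frac1{n!}\int_X(w^k-u)^n\mu_\phi+\int_X(-\phi_1)\,\sigma_k\le\int_Z(-\phi_1)T^n.
\]
Let $k\to\infty$. The first integral increases to $\int_A(v-u)^n\mu_\phi$, because $\mu_\phi$ does not charge pluripolar sets. The measures $\sigma_k$ converge weakly to $\sigma=R^n-\ind_{X\setminus Z}T^n$. This limit is positive by \eqref{eq:sigma}, so $\sigma\ge\ind_Z\sigma=\ind_ZR^n$. As $-\phi_1$ is nonnegative and lower semicontinuous,
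\[
\liminf_{k\to\infty}\int_X(-\phi_1)\,\sigma_k\ge\int_X(-\phi_1)\,\sigma\ge\int_Z(-\phi_1)R^n.
\]
We conclude that
\[
\frac1{n!}\int_A(v-u)^n\mu_\phi+\int_Z(-\phi_1)R^n\le\int_Z(-\phi_1)T^n.
\]
By (c), $R^n=S^n$ on $A$. The two choices of $Z$ therefore give \eqref{eq:full} and \eqref{eq:clean}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dom}]
Fix $k$. The sets $\{-\infty<u=g^k-\delta\}$, $\delta>0$, are pairwise disjoint, so all but countably many of them are null for $T^n$. Choose such a $\delta$, and put $w=\max(u,g^k-\delta)$ and $W=\ddc w$. We claim that $W^n\ge T^n$. By the choice of $\delta$, it suffices to check this on the following three sets.

On $\{u>g^k-\delta\}$ the two measures agree by (c).

On $\{u=-\infty\}$ we use $w\le\max(u,v)$, which trivially gives $\max(u,v)\preceq_{\Capa}w$ locally. Lemma~\ref{lem:poles} then yields $W^n\ge(R^n)_{\pp}=(T^n)_{\pp}$.

The third set is $G=\{u<g^k-\delta\}\subset A$. On $\Omega_j$, the functions
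\[
\max\bigl(u_j,\ v_j+\max(h_j^k,-m)-\delta\bigr)
\]
decrease to $w_j$ as $m\to\infty$, and on $G$ the second entry is strictly larger than the first. By (c) and (a), their Monge-Amp\`ere measures dominate $\ind_GS^n$. Hence $W^n\ge\ind_GS^n\ge\ind_GT^n$ by (b), and the claim is proved.

Choose an open set $D\Subset X$ containing $C_k$ and a constant $c>\max(0,\sup_D\rho)$. For $m\ge1$, apply Proposition~\ref{prop:compact} on the manifold $D$, with all weights equal to $(\max(\rho,-m)-c)/(m+c)$. By the claim, its right side is nonpositive. Using (c) and \eqref{eq:rho} on the left side, we obtain
\[
\int_{D\cap\{\rho>-m\}}(w-u)^nf\,dV=0.
\]
As $m$ is arbitrary and $w=u$ outside $C_k$, it follows that $w=u$ almost everywhere. Thus $u_j\ge v_j+h_j^k-\delta$ almost everywhere. Letting $\delta\to0$ and then $k\to\infty$ gives $u_j\ge v_j$ almost everywhere, hence everywhere, since both functions are psh.

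Finally, suppose that $u\preceq_{\Capa}v$ locally. Then $u\preceq_{\Capa}\max(u,v)$ locally, and the reverse relation is trivial. Lemma~\ref{lem:poles}, applied in both directions, gives $(T^n)_{\pp}=(R^n)_{\pp}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:unique}]
Theorem~\ref{th:dom} applies to both $(u,v)$ and $(v,u)$, so $u=v$. For the second assertion, the last paragraph of the preceding proof shows that near each point $(R^n)_{\pp}$ equals $(T^n)_{\pp}$ or $(S^n)_{\pp}$. These two measures coincide because $T^n=S^n$.
\end{proof}

\end{document}
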